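\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}

\begin{document}

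\title[Willmore discs spanning a circle]{Clamped and hinged Willmore discs spanning a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical cap problem for Willmore surfaces, in arbitrary
codimension and without assumptions on energy, stability, symmetry or
embeddedness. We prove that an immersed disc in $\R^n$ which spans a circle
and is critical for $\int(|H|^2-\alpha K)$ is a flat disc or a spherical cap
whenever $|1-\alpha|\le\sqrt3/2$. This covers the bending energies of elastic
plates for all Poisson ratios between $-1$ and $1/2$. The statement is false
for $\alpha=2$, so the bound cannot be raised to $1$. We also show that a
Willmore disc in $S^n$ with $H=0$ along a boundary circle of radius at least
$\pi/6$ is totally geodesic, and we extend Palmer's uniqueness theorem for
clamped discs to all codimensions. The uniqueness results follow from one
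identity for the boundary data, which comes from the associated family of
flat connections of the conformal Gauss map.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Willmore surfaces} are the surfaces in Euclidean space which are
critical, under compactly supported variations, for the bending energies
\[
E_\alpha=\int(|H|^2-\alpha K)\,dA\,.
\]
Here $H$ is the mean curvature vector, $K$ is the Gauss curvature and
$\alpha\in\R$. These energies are used to model thin elastic plates and
biological membranes. In $3$--space, $4E_\alpha$ is the plate energy
$\int(k_1^2+k_2^2+2\sigma k_1k_2)\,dA$ with Poisson ratio $\sigma=1-2\alpha$,
so that the physical range $-1\le\sigma\le\frac12$ corresponds to
$\frac14\le\alpha\le1$. In any codimension, $4E_{1/2}$ is the integral of the
squared second fundamental form and $E_1$ is the conformally invariant
Willmore energy.

By the Gauss--Bonnet theorem, $\alpha$ only matters at the boundary. There are
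two basic boundary value problems, see Nitsche \cite{nitsche}. In the
\emph{clamped} problem one prescribes the boundary curve and the tangent
planes along it. In the \emph{hinged} problem, which is the Plateau problem
for $E_\alpha$, one only prescribes the curve. Critical points then satisfy
the natural boundary condition $H=\alpha\,\II(T,T)$, where $T$ is the unit
tangent of the boundary. For $\alpha=0$ this is the \emph{Navier condition}
$H=0$. Minimisers for such problems have been studied extensively, e.g.,
\cite{schaetzle, dgr, dpr, pozzetta, palmer_pampano}. Much less is known about
the set of all critical points. The first question is whether an immersed
critical disc whose boundary is a round circle has to be a flat disc or a
spherical cap.

For surfaces of constant mean curvature this question is the spherical cap
conjecture for discs. It was open for several decades and has recently been
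proved by Espinar \cite{espinar} and by Maximo and Nunes \cite{maximo_nunes};
L\'opez \cite{lopez} treats the other $3$--dimensional space forms. A related
problem of Brezis on harmonic maps with circular boundary values was solved in
\cite{ghhlw}.

For Willmore surfaces, the main known result is due to Palmer \cite{palmer}: a
Willmore disc in $\R^3$ which meets the plane of its boundary circle at a
constant angle is a spherical cap or a flat disc. See also Dall'Acqua
\cite{dallacqua} for clamped graphs. This result belongs to the codimension
one theory built on Bryant's quartic differential \cite{bryant}. In the hinged
problem the contact angle is an unknown function, and Palmer's theorem does
not apply. Bergner and Jakob \cite{bergner_jakob} give additional conditions
under which a Willmore surface in $\R^3$ with Navier boundary values is
minimal, and in the conformally invariant case $\alpha=1$, $n=3$, there is the
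reflection principle of Kuwert and Lamm \cite{kuwert_lamm}. To our knowledge,
the question for arbitrary immersed hinged discs has been open for every
$\alpha\in[0,1)$, even in $\R^3$, and the question for clamped discs has been
open in higher codimension.

In this paper we answer it for clamped discs, and for hinged discs throughout
the physical range, in every codimension. We work with the conformal Gauss
map, which is harmonic for a Willmore surface and therefore has an associated
family of flat connections $d_\lambda$. On a disc all of these connections
have trivial holonomy along the boundary. To first order at $\lambda=1$ this
gives the conservation laws coming from M\"obius invariance. To second order
it gives a non--local conservation law, which for general harmonic maps goes
back to L\"uscher and Pohlmeyer \cite{luescher_pohlmeyer}. In Section
\ref{sec:identity} we evaluate one component of this law along a circle. It is
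a sum of signed areas of closed plane curves, and Fourier expansion turns it
into an identity which holds for every Willmore disc spanning a circle. The
idea of using simple connectivity to produce an auxiliary closed curve along
the boundary also underlies the proofs in \cite{espinar, maximo_nunes}. In our
situation the equation has order four and the symmetry group is not compact,
so the identity has terms of both signs which must be balanced by means of the
boundary condition.

This is done in Section \ref{sec:uniqueness}. We first show that a Willmore
disc in $S^n$ which is tangent to a round $2$--sphere along its boundary
circle is a cap of that sphere. We then prove that a hinged disc in $\R^n$ is
a flat disc or a spherical cap if $|1-\alpha|\le\sqrt3/2$, together with the
corresponding statement in the other space forms. In the unit sphere the
condition becomes $|1-\alpha|\cos\rho\le\sqrt3/2$, where $\rho$ is the radius
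of the circle. It therefore includes the Navier problem for $\rho\ge\pi/6$.

Some restriction on $\alpha$ is necessary: in Section \ref{sec:examples} we
obtain a family of embedded hinged discs in $\R^3$ with $\alpha=2$ which are
not umbilic. We do not decide the range $\sqrt3/2<|1-\alpha|<1$, nor the
Euclidean Navier problem $\alpha=0$. For these values we only obtain
uniqueness among discs in $\R^3$ which leave the plane of the circle to one
side.

\section{Preliminaries}

We collect the facts from M\"obius geometry which we need; for more details
see \cite{bryant, ejiri, burstall_quintino}. Throughout, $n\ge3$, $D$ is the
closed disc, and all immersions are smooth up to the boundary. We give $D$ the
induced complex structure $J$ and put $*\omega=\omega\circ J$ for $1$--forms.

\subsection{The light cone}

The conformal sphere $S^n$ is the space of lines in the light cone
$\Ll\subset\R^{n+1,1}$. Circles and round $2$--spheres correspond to subspaces
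of signature $(2,1)$ and $(3,1)$ respectively. We identify
$\Lambda^2\R^{n+1,1}$ with the skew endomorphisms of $\R^{n+1,1}$ by
\[
(a\wedge b)x=\ip axb-\ip bxa\,.
\]

A vector $\q\ne0$ with $\ip\q\q=-\epsilon$, $\epsilon\in\{-1,0,1\}$, defines
the space form
\[
Q^n_\epsilon=\{X\in\Ll\mid\ip X\q=-1\}
\]
of curvature $\epsilon$, where we take one of the two components if
$\epsilon=-1$. Its tangent space at $X$ is $\{X,\q\}^\perp$. For example, let
$e_0,e_1,\dots,e_n,u$ be an orthonormal basis with $\ip{e_0}{e_0}=-1$ and let
$\q=e_0+u$. Then
\begin{equation}
\label{eq:chart}
x\mapsto x+\tfrac12(|x|^2-1)u+\tfrac12(|x|^2+1)e_0
\end{equation}
is an isometry from $\R^n=\Span\{e_1,\dots,e_n\}$ onto $Q^n_0$. Its
differential at $x$ is $v\mapsto v+\ip xv(e_0+u)$.

\subsection{The conformal Gauss map}

The \emph{conformal Gauss map} of an immersion $f:D\to S^n$ with lift
$X:D\to\Ll$ is the bundle
\[
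V=\Span\{X,\,dX(TD),\,\Delta X\}\subset D\times\R^{n+1,1}
\]
of signature $(3,1)$. It does not depend on the choice of the lift. Let $R$ be
the reflection which is $1$ on $V$ and $-1$ on $V^\perp$. The trivial
connection splits as $d=\Dd+\Nn$, where the connection $\Dd$ preserves $V$ and
$V^\perp$, and the skew $1$--form $\Nn=-\frac12R\,dR$ interchanges them. Since
$R\,dR=-dR\,R$ we have
\begin{equation}
\label{eq:structure}
d\Nn=2\,\Nn\wedge\Nn\,.
\end{equation}

Assume that $X$ takes values in $Q^n_\epsilon$. Let $\II$ be its second
fundamental form, $H=\frac12\operatorname{tr}\II$, let $\II^\circ$ be the
trace free part of $\II$ and $\nabla$ the normal connection. Since
$\ip X{\Delta X}=-2$, the bundle $V^\perp$ consists of the vectors
\begin{equation}
\label{eq:Y}
Y(\xi)=\xi+\ip H\xi X
\end{equation}
with $\xi$ a normal vector. The Weingarten equation gives, for an orthonormal
tangent frame $E_1,E_2$,
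\[
d_v(Y(\xi))=Y(\nabla_v\xi)+\ip{\nabla_vH}\xi X
-\sum_j\ip{\II^\circ(v,E_j)}\xi\,dX(E_j)\,,
\]
and hence
\begin{equation}
\label{eq:N}
\Nn(v)=Y(\nabla_vH)\wedge X-\sum_jY(\II^\circ(v,E_j))\wedge dX(E_j)\,.
\end{equation}

We use the following characterisation of Willmore surfaces.

\begin{theorem}[\cite{bryant, ejiri, rigoli}, see also \cite{burstall_quintino}]
An immersion into $S^n$ is Willmore if and only if its conformal Gauss map is
harmonic, that is,
\begin{equation}
\label{eq:harmonic}
d*\Nn=0\,.
\end{equation}
\end{theorem}

\begin{definition}
An immersion $f:D\to S^n$ \emph{spans} the circle $C$ if it maps $\partial D$
diffeomorphically onto $C$. It is a \emph{cap} if it is a diffeomorphism onto
one of the two discs bounded by $C$ in a round $2$--sphere.
\end{definition}

In $\R^n$ the caps are the flat disc and the spherical caps. They can be
recognised from $\Nn$ at the boundary.

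\begin{lemma}
\label{lem:cap}
Let $f:D\to S^n$ be a Willmore immersion spanning a circle $C$. If $\Nn_p=0$
for all $p\in\partial D$ then $f$ is a cap.
\end{lemma}
\begin{proof}
Extend the complex structure to a larger open disc, and write
$\Nn=\Nn_zdz+\Nn_{\bar z}d\bar z$ in a local holomorphic coordinate. Then
\eqref{eq:structure} and \eqref{eq:harmonic} give
$\partial_{\bar z}\Nn_z=[\Nn_{\bar z},\Nn_z]$. The extension of $\Nn_z$ by
zero is thus a Lipschitz solution of a complex linear system
$\partial_{\bar z}w=Bw$ with bounded $B$. Locally such a system has a
continuous invertible matrix solution $G$ of class $W^{1,p}$, $p>2$, which is
obtained by iterating the Cauchy transform on a small disc. Then $G^{-1}w$ is
holomorphic. Since our solution vanishes on an open set, it vanishes
identically.

Therefore $V$ is constant, and $f$ takes values in a round $2$--sphere
$S\supset C$. A collar of $\partial D$ is mapped to one side of $C$. Attaching
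to $D$ the disc in $S$ on the other side of $C$ gives a local homeomorphism
from a $2$--sphere to $S$, which is a homeomorphism.
\end{proof}

\subsection{The associated family of flat connections}

Equation \eqref{eq:harmonic} is equivalent to the flatness of the connections
\[
d_\lambda=\Dd+\lambda\Nn^{(1,0)}+\lambda^{-1}\Nn^{(0,1)}\,,
\qquad\lambda\in\C\setminus\{0\}\,.
\]
For $\lambda=e^{i\theta}$ these are
$d+(\cos\theta-1)\Nn+\sin\theta*\Nn$. On a disc their holonomy along the
boundary is trivial. We need the terms of order $\theta$ and $\theta^2$ of
this statement, compare \cite{luescher_pohlmeyer}, and we derive them
directly.

\begin{prop}
\label{prop:charges}
If $f:D\to S^n$ is Willmore then there is a smooth map
$\Psi:D\to\Lambda^2\R^{n+1,1}$ with $d\Psi=*\Nn$, and
\begin{equation}
\label{eq:charge}
\int_{\partial D}[\Psi,d\Psi]=\int_{\partial D}\Nn\,.
\end{equation}
\end{prop}
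\begin{proof}
The map $\Psi$ exists by \eqref{eq:harmonic} because $D$ is simply connected.
By \eqref{eq:structure},
\[
d[\Psi,d\Psi]=2\,d\Psi\wedge d\Psi=2*\Nn\wedge*\Nn=2\,\Nn\wedge\Nn=d\Nn\,,
\]
and the claim follows from Stokes' theorem.
\end{proof}

\subsection{Boundary conditions}

For an immersion $f:D\to Q^n_\epsilon$ we put
\[
E_\alpha(f)=\int_D(|H|^2+\epsilon-\alpha K)\,dA\,.
\]
Let $T$ be the unit tangent and $\nu$ the outer unit conormal of the boundary,
and consider a variation with fixed boundary whose variation field has normal
part $W$. The interior term of the first variation is the Willmore equation,
for every $\alpha$. The integral of $|H|^2$ contributes the boundary term
$\int_{\partial D}\ip H{\nabla_\nu W}$. By the Gauss--Bonnet theorem, the
integral of $K$ has variation $\int_{\partial D}\ip{\II(T,T)}{\nabla_\nu W}$.
As $\nabla_\nu W$ is arbitrary, the critical points of $E_\alpha$ with fixed
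boundary curve are the hinged discs in the following definition.

\begin{definition}
A Willmore immersion $f:D\to Q^n_\epsilon$ spanning a circle $C$ is
\emph{hinged} with parameter $\alpha$ if
\begin{equation}
\label{eq:hinged}
H=\alpha\,\II(T,T)\qquad\text{along }\partial D\,.
\end{equation}
A Willmore immersion $f:D\to S^n$ spanning $C$ is \emph{clamped} if it is
tangent along $\partial D$ to one round $2$--sphere containing $C$.
\end{definition}

In $\R^3$ a disc is clamped in this sense exactly when it meets the plane of
$C$ at a constant angle. By a circle of radius $\rho$ in $Q^n_\epsilon$ we
mean a geodesic circle in a totally geodesic surface, with $\rho\le\pi/2$ if
$\epsilon=1$. We write $(\sn\rho,\cs\rho)$ for $(\sin\rho,\cos\rho)$,
$(\rho,1)$ or $(\sinh\rho,\cosh\rho)$ according as $\epsilon=1$, $0$ or $-1$.

\section{Willmore discs with circular boundary}
\label{sec:identity}

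In this section $f:D\to S^n$ is any Willmore immersion spanning a circle $C$.
No further boundary condition is imposed.

\subsection{Boundary data}

The circle determines an orthogonal splitting
\[
\R^{n+1,1}=\R^{2,1}\oplus U\,,
\]
where $U$ is Euclidean of dimension $n-1$. Choose an orthonormal basis
$e_0,e_1,e_2$ of $\R^{2,1}$ with $e_0$ timelike, and put
\[
r=e_1\cos s+e_2\sin s\,,\qquad t=r'\,,\qquad F=r+e_0\,.
\]
We parametrise $\partial D$ by $s\in\R/2\pi\mathbb Z$ so that $F$ is a lift of
$f|_{\partial D}$. A prime denotes the derivative with respect to $s$.

\begin{prop}
\label{prop:data}
There are smooth maps $m,\kappa,P:\partial D\to U$ with
\begin{equation}
\label{eq:constraints}
|m|=1\,,\qquad\ip\kappa m=0\,,\qquad\ip Pm=|\kappa|^2\,,
\end{equation}
such that along $\partial D$, with $\varphi=\ip\kappa{m'}$:
\begin{enumerate}
\item the lifts of $f$ and their first derivatives span $\Span\{F,t,m\}$, and
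\begin{equation}
\label{eq:Vperp}
V^\perp=\{x+\ip\kappa xF\mid x\in U,\ x\perp m\}\,;
\end{equation}
\item the component of $\Nn(\partial_s)$ in $\Lambda^2\R^{2,1}$ is
$|\kappa|^2F\wedge t$;
\item for the outward one of the two vectors $\nu=\pm J\partial_s$,
\begin{equation}
\label{eq:Nnu}
\Nn(\nu)=P\wedge F-m'\wedge t-\kappa\wedge m-\varphi\,F\wedge t\,.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Choose an orthonormal basis $e_3,\dots,e_n,u$ of $U$. In the chart
\eqref{eq:chart} the circle $C$ is the unit circle $r(s)$, with lift $F$. Near
$\partial D$ we may therefore regard $f$ as an immersion into $\R^n$. It has
unit tangent $t$ along the boundary, and $\nu$ is its outer unit conormal.

For $v\in\R^n$ with $v\perp t$ put
\[
\iota(v)=v-\ip vr\,r+\ip vr\,u\in U\,.
\]
Then $\iota$ is an isometry from $t^\perp$ onto $U$, and the differential of
\eqref{eq:chart} maps $v$ to $\iota(v)+\ip vrF$ and $t$ to $t$. We define
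\[
m=\iota(\nu)\,,\qquad c=\ip\nu r\,,\qquad
\kappa=\iota(\II^\circ(\nu,\nu))=-\iota(\II^\circ(t,t))\,.
\]
Thus $dX(\nu)=m+cF$, and $\iota$ maps the normal space of $f$ onto the
orthogonal complement of $m$ in $U$. Since $t'=-r$, a normal vector $\xi$
satisfies
\[
\ip r\xi+\ip H\xi=\ip{H-\II(t,t)}\xi=\ip\kappa{\iota(\xi)}\,.
\]
Hence $Y(\xi)=\iota(\xi)+\ip\kappa{\iota(\xi)}F$ by \eqref{eq:Y}, which proves
(1).

Write $\nu=cr+\nu_0$ with $\nu_0\in\Span\{e_3,\dots,e_n\}$, so that
$m=cu+\nu_0$. The tangential part of $\nu'$ is $ct$. Therefore
$\II(t,\nu)=c'r+\nu_0'$ and $\iota(\II(t,\nu))=m'$. Now \eqref{eq:N} reads
\begin{align*}
\Nn(\partial_s)&=\iota(\nabla_tH)\wedge F+(\kappa+|\kappa|^2F)\wedge t
-(m'+\varphi F)\wedge(m+cF)\,,\\
\Nn(\nu)&=\iota(\nabla_\nu H)\wedge F-(m'+\varphi F)\wedge t
-(\kappa+|\kappa|^2F)\wedge(m+cF)\,.
\end{align*}
The first line gives (2). The second line gives (3) with
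\begin{equation}
\label{eq:P}
P=\iota(\nabla_\nu H)-c\kappa+|\kappa|^2m\,.
\end{equation}
The first two terms in \eqref{eq:P} are orthogonal to $m$, so that
$\ip Pm=|\kappa|^2$.
\end{proof}

\begin{rem}
\label{rem:clamped}
The round $2$--spheres containing $C$ are given by $\R^{2,1}\oplus\R x$ with a
unit vector $x\in U$. By (1), such a sphere is tangent to $f$ at a boundary
point if and only if $m=\pm x$ there. Hence $f$ is clamped if and only if $m$
is constant.
\end{rem}

\subsection{The boundary identity}

For a smooth $2\pi$--periodic function $g$ with values in $\R$ or $U$ we
denote the Fourier coefficients by $g_k$, $k\in\mathbb Z$. Thus $g_0$ is the
mean value of $g$. We use the seminorm
\[
\|g\|^2=\sum_{|k|\ge2}\frac{|g_k|^2}{k^2-1}\,.
\]
For a closed curve $Z$ in $\R^2=\Span\{e_1,e_2\}$ let
\[
A(Z)=\frac1{2\pi}\int_0^{2\pi}\det(Z,Z')\,ds\,,
\]
which is the enclosed signed area divided by $\pi$. The following is the
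classical computation of Hurwitz.

\begin{lemma}
\label{lem:area}
Let $Z$ be a closed curve with $Z'=g\,r$ or $Z'=g\,t$ for a real function $g$.
Then $g_{\pm1}=0$ and $A(Z)=g_0^2-\|g\|^2$.
\end{lemma}
\begin{proof}
The two cases differ by a rotation. Identifying $\R^2=\C$, we may assume that
$Z'=\sum g_ke^{i(k+1)s}$. Since $Z$ is closed and $g$ is real,
$g_{-1}=g_1=0$. The mean value of $\Im(\bar ZZ')$ is
$\sum_{k\ne-1}|g_k|^2/(k+1)$. The terms with indices $\pm k$, $k\ge2$, add up
to $-2|g_k|^2/(k^2-1)$.
\end{proof}

\begin{theorem}[Boundary identity]
\label{thm:identity}
Let $f:D\to S^n$ be a Willmore immersion spanning a circle. Then its boundary
data satisfy
\begin{equation}
\label{eq:first}
P_0=0\,,\qquad\int_0^{2\pi}\kappa\wedge m\,ds=0\,,\qquad
\varphi_0=\varphi_{\pm1}=0\,,
\end{equation}
and
\begin{equation}
\label{eq:identity}
1-|m_0|^2+\|P-m\|^2=\frac1{2\pi}\int_0^{2\pi}|\kappa|^2ds+\|\varphi\|^2\,.
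\end{equation}
\end{theorem}
\begin{proof}
Let $\Psi$ be given by Proposition \ref{prop:charges}. Equation
\eqref{eq:charge} is not affected by a change of the sign of $\Psi$ or of the
orientation of $\partial D$. We may thus assume that $\Psi'=\Nn(\nu)$ along
$\partial D$, and integrate in the direction of increasing $s$.

Let $w_1,\dots,w_{n-1}$ be an orthonormal basis of $U$, put $w_0=e_0$, and
denote components with respect to $w_1,\dots,w_{n-1}$ by upper indices. Along
$\partial D$ write
\[
\Psi=\psi\,e_1\wedge e_2+\sum_{j=0}^{n-1}w_j\wedge Z^j+\Psi^\perp\,,
\]
where the $Z^j$ are closed curves in $\R^2$ and $\Psi^\perp$ takes values in
$\Lambda^2\Span\{w_0,\dots,w_{n-1}\}$. Inserting $F=r+e_0$ in \eqref{eq:Nnu}
we find
\[
\psi'=-\varphi\,,\qquad(\Psi^\perp)'=P\wedge e_0-\kappa\wedge m\,,
\]
\[
(Z^0)'=-\varphi\,t\,,\qquad(Z^j)'=P^jr-(m^j)'t\quad(j\ge1)\,.
\]
All components of $\Psi$ are periodic. Together with Lemma \ref{lem:area} this
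proves \eqref{eq:first} and shows that
\begin{equation}
\label{eq:Z0}
A(Z^0)=-\|\varphi\|^2\,.
\end{equation}

For $a,b\in\R^2$ we have
\[
[w_i\wedge a,w_j\wedge b]=\ip{w_i}{w_j}\,a\wedge b+\ip ab\,w_i\wedge w_j\,,
\]
and none of the other brackets in $[\Psi,\Psi']$ has an
$e_1\wedge e_2$--component. By Proposition \ref{prop:data}(2), the
$e_1\wedge e_2$--component of \eqref{eq:charge} is therefore
\begin{equation}
\label{eq:areas}
\sum_{j\ge1}A(Z^j)-A(Z^0)=\frac1{2\pi}\int_0^{2\pi}|\kappa|^2ds\,.
\end{equation}

For $j\ge1$ consider the closed curve $M^j=Z^j+m^jt$. Since $t'=-r$, it
satisfies
\[
(M^j)'=(P^j-m^j)\,r\,.
\]
We expand $A(M^j-m^jt)$. The two mixed terms are equal after an integration by
parts, and $\det(r,t)=1$. This gives
\[
A(Z^j)=A(M^j)+\frac1{2\pi}\int_0^{2\pi}\big(2m^j(P^j-m^j)+(m^j)^2\big)\,ds\,.
\]
By Lemma \ref{lem:area} and $P_0=0$ we have
$A(M^j)=(m^j_0)^2-\|P^j-m^j\|^2$. Summing over $j$ and using
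\eqref{eq:constraints} we obtain
\[
\sum_{j\ge1}A(Z^j)=|m_0|^2-\|P-m\|^2-1+\frac1\pi\int_0^{2\pi}|\kappa|^2ds\,.
\]
Inserting this and \eqref{eq:Z0} in \eqref{eq:areas} gives
\eqref{eq:identity}.
\end{proof}

Since $|m|=1$, the term $1-|m_0|^2$ is the mean value of $|m-m_0|^2$. It
therefore measures how far the disc is from being clamped.

\begin{example}
\label{ex:linear}
The identity can be checked on infinitesimal Willmore deformations of the flat
unit disc in $\R^3$. These are the biharmonic functions, and those which
vanish on the circle are generated by
\[
v_k=(|z|^2-1)\Re z^k\,,\qquad k\ge0\,,
\]
and their rotations. Let $h=2\cos ks$ be the radial derivative of $v_k$ on the
circle. To first order, the $e_3$--components of $m$, $\II(t,t)$, $H$ and
$\nabla_\nu H$ are $h$, $h$, $(k+1)h$ and $k(k+1)h$. Thus $\kappa=kh\,e_3$ and
$P=k^2h\,e_3$, while $\varphi$ has second order. For $k\ge2$ the quadratic
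terms of \eqref{eq:identity}, divided by the mean value of $h^2$, are
\[
1+\frac{(k^2-1)^2}{k^2-1}=k^2\,.
\]
\end{example}

\section{Uniqueness}
\label{sec:uniqueness}

We now combine the boundary identity with the two boundary conditions.

\subsection{Clamped discs}

For immersions into $\R^3$ the following is Palmer's theorem \cite{palmer}.

\begin{theorem}
\label{thm:clamped}
Every clamped Willmore disc $f:D\to S^n$ is a cap.
\end{theorem}
\begin{proof}
By Remark \ref{rem:clamped} the vector $m$ is constant, so $\varphi=0$. By
\eqref{eq:constraints} and \eqref{eq:first}, the mean value of $|\kappa|^2$ is
$\ip{P_0}m=0$. Hence $\kappa=0$, and \eqref{eq:identity} gives $\|P\|=0$. The
curves $Z^j$, $j\ge1$, in the proof of Theorem \ref{thm:identity} are closed
and now satisfy $(Z^j)'=P^jr$, so that $P_{\pm1}=0$. Since also $P_0=0$, we
conclude that $P=0$.

Now $\Nn(\nu)=0$ by \eqref{eq:Nnu}. Moreover, $V$ is constant along
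$\partial D$ by \eqref{eq:Vperp}, so that $\Nn(\partial_s)=0$. Lemma
\ref{lem:cap} shows that $f$ is a cap.
\end{proof}

\subsection{Hinged discs}

Let $C$ be a circle of radius $\rho$ in $Q^n_\epsilon$. The rotations of $C$
are isometries of the space form. They rotate a spacelike plane
$\Span\{e_1,e_2\}\subset\R^{2,1}$ which is orthogonal to $\q$. With a suitable
sign of $e_0$ we can therefore write
\[
\q=\frac1a(e_0+bu)\,,\qquad a>0\,,\quad b\ge0\,,
\]
with a unit vector $u\in U$. The circle is then $aF$ and has length $2\pi a$,
so that $a=\sn\rho$. From $\ip\q\q=-\epsilon$ we get $b=\cs\rho$. We use this
choice of $e_0$ and $u$ from now on, and put
\[
c=\ip mu\,,\qquad\beta=(1-\alpha)\cs\rho\,.
\]

\begin{lemma}
\label{lem:hinged}
The boundary condition \eqref{eq:hinged} is equivalent to
\begin{equation}
\label{eq:kappa}
\kappa=\beta(u-cm)\,,
\end{equation}
that is, to the condition that $\p=e_0+\beta u$ lies in $V$ along
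$\partial D$.
\end{lemma}
\begin{proof}
Let $\xi$ be a normal vector in $Q^n_\epsilon$ at a boundary point, and write
$Y(\xi)=x+\ip\kappa xF$ as in \eqref{eq:Vperp}. By \eqref{eq:Y},
\[
\ip H\xi=-\ip{Y(\xi)}\q=\frac1a\big(\ip\kappa x-b\ip ux\big)\,,
\]
and hence $\xi=Y(\xi)-\ip H\xi aF=x+b\ip uxF$. The second derivative of $aF$
with respect to arc length is $-r/a$, so that
\[
\ip{\II(T,T)}\xi=-\frac ba\ip ux\,.
\]
Thus \eqref{eq:hinged} holds if and only if $\ip\kappa x=\beta\ip ux$ for all
$x\in U$ with $x\perp m$. This is \eqref{eq:kappa}, and it is also the
condition $\ip{Y(\xi)}\p=0$ for all $\xi$.
\end{proof}

In particular, the hinged problem depends on $\epsilon$, $\rho$ and $\alpha$
only through $\beta$. Under \eqref{eq:kappa} the terms on the right hand side
of the boundary identity largely cancel.

\begin{prop}
\label{prop:reduced}
For a hinged disc with $\beta\ne0$ we have $m_0=c_0u$ and
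\begin{equation}
\label{eq:reduced}
(1-\beta^2)(1-c_0^2)+\|P-m\|^2=\beta^2\|c\|^2\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:kappa},
\[
\kappa\wedge m=\beta\,u\wedge m\,,\qquad\varphi=\beta c'\,,\qquad
|\kappa|^2=\beta^2(1-c^2)\,.
\]
Hence \eqref{eq:first} gives $m_0=c_0u$ and $c_{\pm1}=0$. By Parseval's
identity the right hand side of \eqref{eq:identity} is
\[
\beta^2\Big(1-c_0^2-\sum_{|k|\ge2}|c_k|^2
+\sum_{|k|\ge2}\frac{k^2}{k^2-1}|c_k|^2\Big)
=\beta^2\big(1-c_0^2+\|c\|^2\big)\,.
\]
Since $|m_0|^2=c_0^2$, this proves \eqref{eq:reduced}.
\end{proof}

\begin{theorem}
\label{thm:hinged}
Let $f:D\to Q^n_\epsilon$ be a hinged Willmore disc with parameter $\alpha$
which spans a circle of radius $\rho$. If
\[
|1-\alpha|\cs\rho\le\frac{\sqrt3}2
\]
then $f$ is a cap. If in addition $\alpha\ne1$ then $f$ is totally geodesic.
\end{theorem}
\begin{proof}
If $\beta=0$ then $\kappa=0$ and $\varphi=0$, and \eqref{eq:identity} gives
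$|m_0|=1$. Thus $m$ is constant.

Let $0<\beta^2\le\frac34$. We have $k^2-1\ge3$ for $|k|\ge2$ and
$1-\beta^2\ge\beta^2/3$. Therefore \eqref{eq:reduced} implies
\[
\frac{\beta^2}3(1-c_0^2)\le\beta^2\|c\|^2
\le\frac{\beta^2}3\Big(\frac1{2\pi}\int_0^{2\pi}c^2ds-c_0^2\Big)\,.
\]
Hence the mean value of $c^2$ is at least $1$. But $|c|\le1$, so $c^2=1$
everywhere, and by continuity $m=\pm u$ is constant.

In both cases $f$ is clamped, and it is a cap by Theorem \ref{thm:clamped}.
The cap lies in the sphere $V=\R^{2,1}\oplus\R m$. If $\alpha\ne1$ then either
$b=0$, or $\beta\ne0$ and $m=\pm u$. In either case $\q\in V$. Thus $H=0$ by
\eqref{eq:Y}, and the cap is totally geodesic.
\end{proof}

For $\epsilon=1$ and $\alpha=0$ we obtain uniqueness for the Navier problem in
the sphere.

\begin{cor}
\label{cor:navier}
A Willmore disc in the unit sphere $S^n$ which spans a circle of radius
$\rho\in[\pi/6,\pi/2]$ and has $H=0$ along the boundary is a totally geodesic
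cap.
\end{cor}

For the other values of $\beta$ we have a weaker statement in codimension one.

\begin{cor}
\label{cor:onesided}
Let $f:D\to Q^3_\epsilon$ be a hinged Willmore disc with $\beta\ne0$. Assume
that the component of the conormal $\nu$ which is normal to the totally
geodesic surface through the circle does not change sign. Then $f$ is a
totally geodesic cap.
\end{cor}
\begin{proof}
Here $U=\Span\{u,e_3\}$, and the component in question is $\ip m{e_3}$. It has
mean value zero by Proposition \ref{prop:reduced}, and so it vanishes. Thus
$m=\pm u$, and Theorem \ref{thm:clamped} applies.
\end{proof}

\section{Hinged discs which are not caps}
\label{sec:examples}

In this section we show that Theorem \ref{thm:hinged} fails for $\beta=-1$.
The examples are obtained by bifurcation from the flat disc. To determine
their parameter exactly we first consider hinged discs for which the vector
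$\p$ of Lemma \ref{lem:hinged} lies in $V$ everywhere.

\begin{lemma}
\label{lem:minimal}
Let $f$ be a hinged Willmore disc with $0<\beta^2<4$ and $\beta^2\ne1$. If
$\p\in V$ on all of $D$ then $f$ is a cap.
\end{lemma}
\begin{proof}
Since $\p$ is a constant section of $V$ we have $\Nn\p=0$. By \eqref{eq:Nnu}
and \eqref{eq:kappa}, the $U$--component of $\Nn(\nu)\p=0$ is
\[
P=\beta\ip\kappa u\,m-\beta c\kappa=\beta^2(m-cu)\,.
\]
Thus $P-m=-(1-\beta^2)(m-cu)-cu$, where $m-cu$ is orthogonal to $u$. Equation
\eqref{eq:reduced} becomes
\[
(1-\beta^2)\big(1-c_0^2+\|c\|^2+(1-\beta^2)\|m-cu\|^2\big)=0\,.
\]
Since $|m-cu|^2=1-c^2$ we have $\|m-cu\|^2\le\frac13(1-c_0^2)$. As
$1-\beta^2>-3$, the second factor can only vanish if $c_0^2=1$. Then $m$ is
constant, and Theorem \ref{thm:clamped} applies.
\end{proof}

\begin{theorem}
\label{thm:examples}
For every integer $k\ge1$ there are smooth functions
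$v(\delta)=\delta v_k+o(\delta)$ on the closed unit disc, and numbers
$\alpha(\delta)\to k+1$ as $\delta\to0$, such that for small $\delta\ne0$ the
graph of $v(\delta)$ is a hinged Willmore disc in $\R^3$ with parameter
$\alpha(\delta)$ which spans the unit circle and is not a cap. If $k=1$ then
$\alpha(\delta)=2$ for all small $\delta$.
\end{theorem}
\begin{proof}
Fix $0<\gamma<1$ and restrict all function spaces to functions which are
invariant under $z\mapsto\bar z$. For $v\in C^{4,\gamma}(D)$ with
$v|_{\partial D}=0$ let
\[
\Phi(v,\alpha)=\big(\Delta H+2H(H^2-K),\ (H-\alpha\,\II(T,T))|_{\partial D}\big)
\in C^{0,\gamma}(D)\times C^{2,\gamma}(\partial D)\,,
\]
where all quantities refer to the graph of $v$ and its upward normal. Then
$\Phi$ is smooth, $\Phi(0,\alpha)=0$, and its linearisation at $v=0$ is
\[
L_\alpha v=\big(\tfrac12\Delta^2v,\
(\tfrac12\Delta v-\alpha\,\partial_\nu v)|_{\partial D}\big)\,.
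\]
Solving two Dirichlet problems shows that $L_0$ is an isomorphism. Since
$L_\alpha-L_0$ is compact, $L_\alpha$ is Fredholm of index zero.

The $j$--th Fourier mode of a biharmonic function in our space is a multiple
of the function $v_j$ in Example \ref{ex:linear}, and
\[
L_\alpha v_j=(0,\,2(j+1-\alpha)\cos js)\,.
\]
Hence $\ker L_{k+1}=\R v_k$, and $\partial_\alpha L_\alpha v_k=(0,-2\cos ks)$
is not in the image of $L_{k+1}$. These are the hypotheses of the theorem of
Crandall and Rabinowitz on bifurcation from a simple eigenvalue
\cite[Theorem 1.7]{crandall_rabinowitz}. It gives a curve of zeros
$(v(\delta),\alpha(\delta))$ of $\Phi$ of the stated form.

The boundary values $\alpha\,\II(T,T)$ of $H$ involve only first derivatives
of $v$. Applying the Schauder estimates alternately to the Dirichlet problems
for $H$ and for $v$ therefore shows that $v(\delta)$ is smooth up to the
boundary. For small $\delta\ne0$ it is not rotationally symmetric, so its
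graph is not a cap.

Let $k=1$, and let $Y$ be a unit section of the line bundle $V^\perp$. Then
$\Nn=Y\wedge dY$, and \eqref{eq:harmonic} reads
$\Delta Y+|\II^\circ|^2Y=0$. The function $\ip Y\p$ satisfies the same
equation and vanishes on $\partial D$ by Lemma \ref{lem:hinged}. For small
$\delta$ the maximum of $|\II^\circ|^2$ is less than the first Dirichlet
eigenvalue of the graph. Hence $\ip Y\p=0$, that is, $\p\in V$ on $D$. Since
$\beta=1-\alpha(\delta)$ is close to $-1$ and the graph is not a cap, Lemma
\ref{lem:minimal} shows that $\beta=-1$.
\end{proof}

\begin{rem}
Inversion in the unit sphere fixes the circle and replaces $\p=e_0-u$ by
$e_0+u$. It maps the examples with $k=1$ to Willmore discs in $S^3$ which are
non--compact minimal surfaces in $\R^3$. In particular they satisfy $H=0$ on
the circle. Thus a uniqueness proof for the Euclidean Navier problem would
have to use that the disc avoids the point at infinity, which the identity
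\eqref{eq:identity} does not detect.
\end{rem}

\section{Conclusion}

We have shown that the trivial holonomy of the associated family $d_\lambda$
imposes the identity \eqref{eq:identity} on every Willmore disc spanning a
circle. For hinged discs with $\beta^2\le\frac34$ the identity forces the disc
to be clamped, and for clamped discs it forces the remaining Cauchy data to be
those of a round sphere. Theorems \ref{thm:clamped}, \ref{thm:hinged} and
\ref{thm:examples} and Corollary \ref{cor:navier} give in particular:

\begin{theorem}
Let $n\ge3$ and let $f$ be a smooth immersion of the closed disc which maps
the boundary diffeomorphically onto a round circle.
\begin{enumerate}
\item If $f:D\to S^n$ is Willmore and tangent along the boundary to a round
$2$--sphere, then $f$ is an embedding onto a cap of this sphere.
\item If $f:D\to\R^n$ is critical for $\int(|H|^2-\alpha K)\,dA$ among
immersions with the same boundary curve, and $|1-\alpha|\le\sqrt3/2$, then $f$
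is an embedding onto the flat disc or, only for $\alpha=1$, onto a spherical
cap.
\item If $f:D\to S^n$ is Willmore, $H=0$ along the boundary, and the circle
has radius at least $\pi/6$, then $f$ is an embedding onto a totally geodesic
cap.
\end{enumerate}
The conclusion of (2) is false for $n=3$ and $\alpha=2$.
\end{theorem}

The range $\frac34<\beta^2<1$ and the Navier problem in $\R^n$ remain open.

\end{document}
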